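\documentclass[pra,twocolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Generation of large mechanical cat states at arbitrary detection efficiency via multimode optomagnomechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing proposals for heralding a mechanical cat state by phonon subtraction store one mechanical mode, and their success probability drops quickly with the size of the cat. We prove that detection loss makes this unavoidable. With linearized interactions and any efficiency $\eta<1$, a protocol that stores one mode needs exponentially many rounds in the amplitude $\alpha$ to reach a fixed fidelity above $1/2$, whatever measurements and feedback it uses. We then remove this barrier in an optomagnomechanical system with $\log_2\alpha^2+2$ mechanical modes. Weak optical pulses herald single phonons, and back-action-evading measurements through the magnon mode merge them. Two feedback rules keep the merging stable at all sizes. For every $\eta>0$, and for sufficiently weak mechanical decoherence, the protocol prepares a cat state whose fidelity tends to one from $\alpha^{4+o(1)}$ heralded phonons, in a time polynomial in $\alpha$ and $1/\eta$. Neither squeezed input fields nor number-resolving detectors are needed.
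\end{abstract}

\maketitle

\section{Introduction}

The cat state $|C_\alpha^\pm\rangle\propto|\alpha\rangle\pm|-\alpha\rangle$ is a standard test of the superposition principle, and the test becomes stricter as the amplitude $\alpha$ and the mass grow. A mechanical cat state has been created with a superconducting qubit~\cite{Bild}, and other routes rely on the single-photon optomechanical nonlinearity~\cite{Clarke,Hauer}. When only linearized interactions are available, the non-Gaussianity must come from photon counting~\cite{Shomroni,Zhan}. Li {\it et al.}~\cite{Li} recently proposed such a scheme for the optomagnomechanical (OMM) system, in which microwave pulses squeeze the motion and an optical pulse subtracts $k$ phonons. For $k=1,2,3$ they report root fidelities of $87\%$, $91\%$ and $94\%$, with probabilities of order $10^{-2}$, $10^{-4}$ and $10^{-6}$. A detection efficiency $\eta$ lowers these probabilities by about $\eta^k$, and $\eta\approx0.2$ is considered realistic~\cite{Shomroni}.

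Much higher probabilities are known in optics, from generalized photon subtraction~\cite{Takase} and from iterated schemes that are nearly deterministic~\cite{Winnel,Yung}. These need efficient counters, because one missed photon reverses the parity of the cat. A different approach is to breed a large cat from small ones~\cite{Lund,Brask,Laghaout,Etesse}. The work closest to ours is that of Brask {\it et al.}~\cite{Brask}, who merge single photons in a binary tree by homodyne conditioning, store the intermediate states, and remark that the memories could be measured by a nondemolition probe. They solve the limit of a zero-width acceptance window, where the success probability vanishes, and treat finite windows numerically for a few levels. Since errors can accumulate from level to level~\cite{Laghaout}, this does not settle the cost of a large cat of high fidelity.

Here, we prove an exponential separation between one and several mechanical modes at any fixed efficiency $0<\eta<1$. Our results are the following: $i$) Every linearized protocol that stores one mode, including that of Ref.~\cite{Li}, needs $e^{\Omega(\alpha)}$ rounds [Eq.~\eqref{lower}]; $ii$) An OMM system with $O(\log\alpha)$ mechanical modes needs only polynomial time [Eqs.~\eqref{cost}, \eqref{time} and \eqref{final}]. The second result uses the tree of Ref.~\cite{Brask}. We add two feedback rules, a proof that they control the errors at all sizes, and an error budget valid for arbitrarily inefficient detectors. Throughout, $F=\langle C_\alpha^\pm|\rho|C_\alpha^\pm\rangle$ denotes the fidelity without the square root, and $C$, $c_0$, $c_1$, $c_2$ and the constants in $O(\cdot)$ are positive numbers independent of all parameters.

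Section~\ref{model} describes the system and the pulses. We derive the single-mode limit in Sec.~\ref{limit}, analyze the growth of the cat with ideal operations in Sec.~\ref{growth}, and replace these by lossy pulses in Sec.~\ref{lossy}. Section~\ref{conc} concludes.

\section{The multimode OMM system and the pulse sequence}
\label{model}

We consider the OMM system of Ref.~\cite{Li}, but keep $L+2$ mechanical modes $b_j$ with distinct frequencies $\omega_j$, e.g., vibration modes of a magnetic micro bridge. They couple to a magnon mode $m$ by magnetostriction and to an optical cavity mode $c$ by radiation pressure:
\begin{align}
H/\hbar={}&\omega_m m^\dagger m+\omega_c c^\dagger c+\sum_j\omega_jb_j^\dagger b_j+H_{\rm dri}/\hbar\nonumber\\
&+\sum_j\big(G_jm^\dagger m-g_jc^\dagger c\big)\big(b_j+b_j^\dagger\big).
\end{align}
A pulse drives one mode $o=m$ or $c$ with tones at $\omega_o\pm\omega_j$. After linearization and the rotating-wave approximation, the interaction is $\hbar G(o^\dagger\Lambda+o\Lambda^\dagger)$, where
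\begin{equation}
\Lambda=\sum_j\big(\mu_jb_j+\nu_jb_j^\dagger\big),\qquad \sum_j\big(|\mu_j|^2+|\nu_j|^2\big)=1 .
\end{equation}
The red tones set the $\mu_j$ and the blue tones set the $\nu_j$. We assume $G\ll\kappa_o\ll\omega_j,|\omega_j-\omega_k|$, with $\kappa_o$ the linewidth, and a negligible thermal occupation of $m$ and $c$. Eliminating $o$ adiabatically gives, up to phases,
\begin{equation}\label{me}
\dot\rho=\gamma\mathcal D[\Lambda]\rho,\qquad o_{\rm out}=o_{\rm in}+\sqrt\gamma\,\Lambda ,
\end{equation}
where $\gamma=4G^2/\kappa_o$ and $\mathcal D[\Lambda]\rho=\Lambda\rho\Lambda^\dagger-\frac12\{\Lambda^\dagger\Lambda,\rho\}$. For simplicity we take the same $\gamma$ and the same overall efficiency $\eta$ for the microwave and optical outputs. Mechanical decoherence is added in Sec.~\ref{lossy}.

Any normalized real combination $b$ of the $b_j$ is again a mode, with quadratures $x=(b+b^\dagger)/\sqrt2$ and $p=i(b^\dagger-b)/\sqrt2$. Equation~\eqref{me} can address this collective mode without disturbing the modes orthogonal to it. A beam splitter between collective modes therefore needs no physical operation, since it only changes the tone amplitudes of later pulses. We use three kinds of pulse.

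A red microwave pulse, $\Lambda=b$, cools the mode and multiplies its occupation by $e^{-\gamma t}$.

A blue optical pulse, $\Lambda=b^\dagger$, acts on the vacuum and creates $n$ phonon-photon pairs with probability $(1-q)q^n$, where $q=1-e^{-\gamma t}$~\cite{Galland}. A threshold detector then clicks with probability $P_{\rm cl}$, and a click leaves one phonon with probability $P_1$, where
\begin{align}\label{click}
P_{\rm cl}&=\frac{\eta q}{1-q+\eta q}\ge\eta q,\nonumber\\
P_1&=(1-q)(1-q+\eta q)\ge1-2q .
\end{align}

A balanced microwave pulse, for which $\Lambda$ is a quadrature, makes a back-action-evading measurement of that quadrature~\cite{Woolley,Ockeloen,Moore}. Homodyning the output for a time $t$ returns its value plus Gaussian noise of variance
\begin{equation}\label{sigma}
\sigma^2=\frac{1}{4\eta\gamma t}.
\end{equation}
The back-action, including that of the lost signal, disturbs only the conjugate quadrature.

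The sequence is recursive. A level-$0$ state is a single phonon. To obtain a state of level $l+1$, we prepare and store a level-$l$ state, prepare a second one, and merge the two by one quadrature measurement. The measured mode is cooled for reuse. If the outcome is rejected, both modes are cooled and this step starts again. A level-$l$ state thus needs $l+1$ modes. The one remaining mode receives the level-$L$ state, which will be a cat with $\alpha^2=2^L$.

\section{Limit of single-mode protocols under detection loss}
\label{limit}

We first show why extra modes are needed. Consider a stored mode that starts in the vacuum and goes through a sequence of rounds. In each round, a Gaussian unitary $U$ acts on it and on any number $n$ of further vacuum modes. One mode is stored again. The other $n$ modes suffer a loss of transmissivity $\eta<1$ and are then measured by an arbitrary joint measurement, whose outcomes we write as discrete. The unitary, the measurement and the decision to stop may depend on all earlier outcomes.

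Squeezed inputs, thermal baths and lower efficiencies are special cases of this model. A pulse sequence without feedback counts as a single round, however many mechanical modes it involves. The model thus contains the schemes of Refs.~\cite{Shomroni,Zhan,Li,Takase,Yung} with lossy detectors.

For $s\in\mathbb R^2$, let $X_s=s_xx+s_pp$ and
\begin{equation}
\Phi_s(\rho)=\big\|e^{X_s}\rho\,e^{-X_s}\big\|_1 .
\end{equation}
This quantity weights coherences exponentially in their distance along $X_s$. The idea of grading coherence by distance comes from the theory of asymmetry~\cite{Yadin}. The vacuum has $\Phi_s=e^{|s|^2}$. Appendix A shows that $\Phi_s$ is finite for the states that occur here, and that
\begin{equation}\label{convex}
\Phi_{\theta s}\le\Phi_s^{\,\theta},\qquad0\le\theta\le1 .
\end{equation}

To follow $\Phi$ through one round, take a generator with coefficients $s$ on the stored mode and $k\in\mathbb R^{2n}$ on the vacuum inputs. Up to a constant, $U$ maps it to a generator with coefficients $(s',f)$, where $f$ belongs to the outgoing modes, and the map $(s,k)\mapsto(s',f)$ is linear and symplectic. We also give the vacuum inputs of the loss beam splitters the coefficients $-\sqrt{\eta/(1-\eta)}\,f$.

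Conjugating the whole input state by the exponential of this generator yields an operator of trace norm $\Phi_s(\rho)\exp[|k|^2+\eta|f|^2/(1-\eta)]$. After $U$ and the loss, the generator equals $X_{s'}$ on the stored mode and, by our choice, vanishes on the detected modes. Its part on the lost modes cancels under the partial trace. A measurement does not increase the trace norm summed over outcomes. The outcomes $r$, with probabilities $p_r$ and conditional states $\rho_r$, therefore obey
\begin{equation}\label{step}
\sum_rp_r\Phi_{s'}(\rho_r)\le e^{(|k|^2+|f|^2)/\chi}\,\Phi_s(\rho),
\end{equation}
where $\chi=\min\{1,(1-\eta)/\eta\}$.

Squeezing can make a single $\Phi_s$ large, so we track two directions. Combine them into $z=s_1+is_2\in\mathbb C^2$ and define
\begin{equation}
\omega(z)=s_{1x}s_{2p}-s_{1p}s_{2x},\qquad\Psi_z=\sqrt{\Phi_{s_1}\Phi_{s_2}}.
\end{equation}
The area $\omega$, summed over modes, is a Hermitian form that symplectic maps preserve. It equals $|z|^2/2$ for $z\propto(1,i)$ and $-|z|^2/2$ for $z\propto(1,-i)$.

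Fix a number $A>0$ and suppose that $\omega(z)=A$ before the round. We feed in the complex vector $(\theta z,k)$, with $k\propto(1,i)$ in each vacuum mode, and demand that its image $(z',f)$ have $f\propto(1,-i)$ in each outgoing mode. These are $n$ homogeneous linear equations in $n+1$ complex unknowns, so a nonzero solution exists. Its phase can be chosen to make $\theta\ge0$. Conservation of the area gives
\begin{equation}
\omega(z')=\theta^2A+\tfrac12\big(|k|^2+|f|^2\big)>0 .
\end{equation}
We scale the solution so that $\omega(z')=A$. Then $\theta\le1$ and $|k|^2+|f|^2=2(1-\theta^2)A$. This is the step that uses the restriction to one stored mode, because a single factor $\theta$ now multiplies both directions.

Applying Eq.~\eqref{step} to the real and imaginary parts of the solution, and then the Cauchy-Schwarz inequality and Eq.~\eqref{convex}, we obtain
\begin{align}\label{drift}
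\sum_rp_r\Psi_{z'}(\rho_r)&\le e^{(1-\theta^2)A/\chi}\,\Psi_z(\rho)^\theta\nonumber\\
&\le B^{1-\theta}\,\Psi_z(\rho)^\theta\le\Psi_z(\rho)+B,
\end{align}
with $B=e^{2A/\chi}$. The vector $z'$ depends only on $z$ and $U$, so the construction can be repeated along every measurement record. Initially, $z=\sqrt A\,(1,i)$ gives $\Psi_z=e^A\le B$. We sum Eq.~\eqref{drift} over the rounds performed, using Fatou's lemma if their number is unbounded. For a protocol that stops after $R$ rounds on average, the final states satisfy
\begin{equation}\label{mean}
\mathbb E\,\Psi\le(R+1)\,e^{2A/\chi}.
\end{equation}

A cat state, on the other hand, has a large $\Psi$ for every pair of directions. Appendix A shows that, for $\alpha\ge1$, $0<h<1/4$ and any $z$ of area $A$,
\begin{equation}\label{catbound}
\Psi_z(\rho)\ge\big(F-\tfrac12-2\sqrt h\big)\,e^{2h\sqrt{\alpha A}} .
\end{equation}
A Gaussian unitary preserves the area, so $F$ may be evaluated after any outcome-dependent Gaussian correction.

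Suppose that the protocol accepts with probability $P$ and that the accepted states have a mean fidelity of at least $1/2+\Delta$, with $\Delta>0$. Combining Eqs.~\eqref{mean} and \eqref{catbound} with $h=\Delta^2/16$ and $A=h^2\chi^2\alpha/4$ gives our first result,
\begin{equation}\label{lower}
\boxed{\;\frac{R+1}{P}\ge\frac\Delta2\exp\!\Big(\frac{\chi\Delta^4}{512}\,\alpha\Big).\;}
\end{equation}
Thus any loss makes the cost exponential as soon as the fidelity exceeds, by a fixed margin, the value $1/2$ of a classical mixture. Feedback on one mode does not help, and neither do many modes without feedback ($R=1$). Earlier bounds concern the conversion of given non-Gaussian states~\cite{YadinPRX,Upadhyaya}, whereas Eq.~\eqref{lower} allows any non-Gaussian measurement, repeated any number of times.

\section{Cat-state growth via magnomechanical measurements}
\label{growth}

We now analyze the sequence of Sec.~\ref{model} with ideal phonons, measurements and cooling. A level-$l$ state will have a wave function of the form
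\begin{equation}\label{form}
\psi(x)\propto e^{-x^2/2}\prod_{i=1}^n(x-\zeta_i),\qquad n=2^l,
\end{equation}
with real zeros $\zeta_i$ that are known from the measurement record. A single phonon has $\zeta_1=0$.

The density $\psi^2$ is strictly log-concave on either side of the set of zeros. It therefore has one maximum to the right of all zeros and one to the left, which we write as $\bar x\pm a$. We set $u=(x-\bar x)/a$ and $y_i=(\zeta_i-\bar x)/a$. The conditions for the two maxima read
\begin{equation}\label{axbar}
a^2=\sum_i\frac1{1-y_i^2},\qquad a\bar x=\sum_i\frac{y_i}{1-y_i^2}.
\end{equation}
Hence $\psi^2\propto e^{-V(u)}$, where
\begin{equation}\label{V}
V(u)=\sum_{i=1}^n\Big[\frac{u^2+2y_iu}{1-y_i^2}-2\ln|u-y_i|\Big]
\end{equation}
has minima at $u=\pm1$. Two numbers describe the quality of the state: the spread of the zeros, $Y=\max_i|y_i|$, and the tilt between the peaks, $\tau=V(1)-V(-1)$. Both vanish for a single phonon.

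For $Y\le\delta\le1/10$ and $|\tau|\le1$, Appendix B establishes three facts. First,
\begin{equation}\label{curv}
|V''(u)-4n|\le Cn\delta\quad\text{for }\big||u|-1\big|\le\delta .
\end{equation}
Second, the probability density of $u$ is at least $c_1\sqrt n$ for $|u-1|\le1/(2\sqrt n)$. Third, after normalization and up to a sign,
\begin{equation}\label{close}
\|\psi-\phi_n\|=O\big(\delta+|\tau|+n^{-1/2}\big),
\end{equation}
where $\phi_n(u)\propto e^{-n(u-1)^2}+(-1)^ne^{-n(u+1)^2}$. In the variable $\sqrt{2n}\,u$, the function $\phi_n$ is exactly a cat state of amplitude $\sqrt n$.

Consider two level-$l$ states in the modes $1$ and $2$. We merge them with two feedback rules.

The first rule makes the tilts oppose each other. If $\tau_1\tau_2>0$, we relabel $(x_2,p_2)\to(-x_2,-p_2)$, which reverses $\tau_2$. Consequently $|\tau_1+\tau_2|\le\max\{|\tau_1|,|\tau_2|\}$.

The second rule aligns the peaks. We measure $v$ and keep the mode with position $x$, where
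\begin{equation}
v=\frac{a_2x_1-a_1x_2}{\sqrt{a_1^2+a_2^2}},\qquad x=\frac{a_1x_1+a_2x_2}{\sqrt{a_1^2+a_2^2}} .
\end{equation}
Measuring $v$ is the same as measuring $d=(u_1-u_2)/2$. For a target error $0<\epsilon\le1/2$, we accept the outcome if
\begin{equation}\label{window}
|d|\le w_l=\min\Big\{w,\sqrt{L/n}\Big\},\qquad w=\frac{c_0\sqrt\epsilon}{L^4},
\end{equation}
with $c_0$ a sufficiently small constant.

Since $x_1^2+x_2^2=x^2+v^2$, the conditional state again has the form of Eq.~\eqref{form}, now with $2n$ real zeros. At fixed $d$, the variable $u=(u_1+u_2)/2$ is an increasing affine function of $x$, and the new density is proportional to $e^{-\tilde V}$, with
\begin{equation}\label{merge}
\tilde V(u)=V_1(u+d)+V_2(u-d).
\end{equation}

We set $\delta=3Lw$ and show by induction that every accepted level-$l$ state satisfies
\begin{equation}\label{inv}
Y\le3lw,\qquad|\tau|\le2C\delta Ll .
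\end{equation}
For small $c_0$ and $l\le L$, these bounds imply $Y\le\delta\le1/10$ and $|\tau|\le1$, so the three facts above apply.

The derivative of $\tilde V$ is nonpositive at $1-|d|$ and nonnegative at $1+|d|$, and likewise at $-1\mp|d|$. The new peaks therefore lie within $|d|$ of $\pm1$. The zeros also move by $|d|$. Shifting and rescaling $u$ to return the peaks to $\pm1$ gives, with $Y$ the larger of the two input spreads,
\begin{equation}
Y'\le\frac{Y+2|d|}{1-|d|}\le Y+3|d| .
\end{equation}
This proves the first bound in Eq.~\eqref{inv}.

For the second bound, note that $2|d|\le\delta$. By Eq.~\eqref{curv}, the curvatures of $V_1$ and $V_2$ in the relevant range lie between $K_-$ and $K_+$, where $K_\pm=n(4\pm C\delta)$. Each minimum of $\tilde V$ thus exceeds $V_1(\pm1)+V_2(\pm1)$ by an amount between $K_-d^2$ and $K_+d^2$. Since $nd^2\le L$,
\begin{equation}
|\tau'|\le|\tau_1+\tau_2|+(K_+-K_-)d^2\le\max_j|\tau_j|+2C\delta L ,
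\end{equation}
which completes the induction. Without the first rule, this bound would double at each level and force the windows to shrink as a power of $\alpha$.

At all levels we now have $\delta+|\tau|=O(c_0\sqrt\epsilon/L)$. For small $c_0$, Eq.~\eqref{close} shows that the level-$L$ state, written in the variable $\sqrt2\,\alpha u$ with $\alpha^2=2^L$, is an even cat with
\begin{equation}\label{ideal}
1-F\le\epsilon/2+O(\alpha^{-2}).
\end{equation}

It remains to bound the acceptance probability from below by a number $P_l$ valid for all accepted inputs. A merge is certainly accepted if both $u_1$ and $u_2$ lie within $\min\{w_l,1/(2\sqrt n)\}$ of $1$. The lower bound on the density then allows $P_l=4c_1^2w^2$ at every level. We use this only for the levels with $n<L/w^2$, whose number is $l_0=O(\ln(L/\epsilon))$.

At the higher levels, $w_l=\sqrt{L/n}$ and $n^{-1/2}\le w$, and Eq.~\eqref{close} lets us replace both inputs by $\phi_n$. Up to exponentially small terms, the density $\phi_n^2$ is an equal mixture of two Gaussians of variance $1/(4n)$. With probability $1/2$, $u_1$ and $u_2$ belong to the same peak, and $d$ then has zero mean and variance $1/(8n)$. By Chebyshev's inequality, the acceptance probability is at least
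\begin{equation}
\frac12-\frac1{16L}-O\Big(\frac{c_0}L\Big)\ge\frac12\Big(1-\frac1{4L}\Big)\equiv P_l .
\end{equation}
Attempts at a given level are independent, and each consumes two states of the level below. By Wald's identity, the mean number $M$ of phonons consumed is at most $\prod_l(2/P_l)\le\frac43\,4^L(4c_1^2w^2)^{-l_0}$, where we take $c_1\le1/2$. Hence
\begin{equation}\label{cost}
\boxed{\;M\le\alpha^4\exp\!\big[O\big(\ln^2(L/\epsilon)\big)\big].\;}
\end{equation}
This is $\alpha^{4+o(1)}$ for fixed $\epsilon$, and also for $\epsilon=1/L$, in which case the fidelity tends to one.

\section{Implementation via lossy microwave and optical pulses}
\label{lossy}

The level-$L$ state occupies a collective mode and is squeezed by about 3~dB. We move it to the unused physical mode $(x_{\rm t},p_{\rm t})$ and remove the squeezing by measurement-based teleportation~\cite{Zhou,Moore}. With $\xi=\sqrt2\,\alpha/a\approx\sqrt2$, we measure $p_{\rm t}$, then $x_{\rm t}-\xi x$, and then $p$. Let the outcomes be $o_1,o_2,o_3$, with imprecision noises $n_1,n_2,n_3$. The second measurement conserves $x$, $x_{\rm t}$ and $p+\xi p_{\rm t}$, and the third does not affect the target mode. In terms of the initial $x$ and $p$,
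\begin{align}
x_{\rm t}^{\rm out}&=\xi x+o_2-n_2,\nonumber\\
p_{\rm t}^{\rm out}&=p/\xi+(o_1-n_1)-(o_3-n_3)/\xi .
\end{align}
A short resonant force removes the known offsets, including $\xi\bar x$. This leaves $x_{\rm t}=\sqrt2\,\alpha u$, up to an independent Gaussian displacement of variance $O(\sigma^2)$. The back-action noise has dropped out.

We next compare the real pulses with the ideal operations of Sec.~\ref{growth}. We replace the ideal operations by real ones one at a time, starting from the last. Each replacement then acts on an input produced by the ideal protocol, and later operations cannot increase the trace distance. The total error, for the joint state of the record and the mechanics, is thus at most the sum of the individual errors weighted by how often the ideal protocol uses each operation. There are three contributions.

{\it Phonon injection.} We compare a blue pulse with an ideal source that delivers one phonon with the same probability $P_{\rm cl}$. By Eq.~\eqref{click}, the error is at most $2q$ per click. Choosing $q=c_2\epsilon/M$ makes the total $O(c_2\epsilon)$ and requires at most $M/(\eta q)=O(M^2/\eta\epsilon)$ pulses on average.

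{\it Measurement.} The measured mode is discarded after a merge. The real measurement is therefore equivalent to an ideal one preceded by a Gaussian displacement of $v$ with variance $\sigma^2$, whatever the value of $\eta$. That displacement is the channel $\exp(-\frac{\sigma^2}2[p_v,[p_v,\cdot\,]])$. It changes a state by at most $\frac{\sigma^2}2\|[p_v,[p_v,\rho]]\|_1$ in trace norm. This is $O(\sigma^22^l)$, because two states of the form \eqref{form} hold at most $2^{l+1}$ phonons together.

Different merges of level-$l$ states use disjoint sets of $2^{l+1}$ heralded phonons, so there are at most $M/2^{l+1}$ of them on average. With $\sigma_l^2=c_2\epsilon/(2^lM)$, the errors again sum to $O(c_2\epsilon)$. By Eq.~\eqref{sigma}, each level takes a total mean time $O(M^2/\eta\gamma\epsilon)$. For the teleportation, $\sigma^2=c_2\epsilon/\alpha^2$ suffices by the same estimate.

{\it Cooling.} A mode with mean occupation $\bar n$, cooled for a time $t$, is in the vacuum and decoupled from the other modes up to a trace distance $O(\sqrt{\bar ne^{-\gamma t}})$. A measurement adds $\gamma t/2$ phonons, so both $\bar n$ and the number of cooling pulses are polynomial in $M/\eta\epsilon$. Cooling pulses of duration $O(\gamma^{-1}\ln(M/\eta\epsilon))$ make their total error $O(c_2\epsilon)$ as well.

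Finally, we abort a run when its duration or its number of clicks exceeds eight times the mean value for the ideal protocol. By Markov's inequality, the ideal protocol finishes with probability at least $3/4$. Adding the durations above and using $L\le\log_2M$, we find that a run takes at most
\begin{equation}\label{time}
\boxed{\;T=O\Big(\frac{M^2}{\eta\gamma\epsilon}\ln\frac{M}{\eta\epsilon}\Big).\;}
\end{equation}
For small $c_2$, the real protocol therefore heralds an even cat of amplitude $\alpha=2^{L/2}$ with
\begin{equation}\label{final}
\boxed{\;P\ge\tfrac12,\qquad F\ge1-\epsilon-O(\alpha^{-2}),\;}
\end{equation}
for every $\eta>0$. Failure is flagged, so at most two runs are needed on average.

At fixed $\eta$ and $\epsilon$, our protocol uses $\alpha^{8+o(1)}$ pulses, whereas every single-mode protocol needs $e^{\Omega(\alpha)}$ rounds. The reason lies in where the lost signal comes from. In phonon subtraction it is emitted by the cat itself. Here it is emitted either by a mode that holds no stored state yet, or by a quadrature that is being measured precisely anyway. Loss then only lengthens the pulses or increases their number, by a factor of order $1/\eta$ up to a logarithm.

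The remaining imperfections set requirements on the device. Dark counts at a rate $r_{\rm d}$ add an error of at most $r_{\rm d}T$. Suppose also that each mechanical mode gains and loses phonons thermally with rate constants of at most $\Gamma$. Appendix C shows that Eq.~\eqref{final} still holds if
\begin{equation}\label{coop}
\gamma/\Gamma\ge C(\gamma T/\epsilon)^2 ,
\end{equation}
for a sufficiently large $C$. The off-resonant scattering neglected in Eq.~\eqref{me} must be made similarly small by resolving the sidebands. Condition~\eqref{coop} is only sufficient, and it is polynomial in $\alpha$ and $1/\eta$. It is, however, far beyond the mechanical quality factor $3\times10^5$ assumed in Ref.~\cite{Li}. Our constants are not optimized, and we do not claim an advantage for small cats in present devices. The bound~\eqref{lower} holds even at $\Gamma=0$, so no improvement of the mechanical quality can give a single mode the same scaling.

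\section{Conclusions}
\label{conc}

With linearized interactions and lossy detectors, we have shown that the cost of a mechanical cat state is exponential in its amplitude if only one mode is stored. An OMM system with logarithmically many mechanical modes reduces this cost to a polynomial at any nonzero efficiency. The optical cavity supplies single phonons, the magnon mode supplies the cooling and the quadrature measurements, and feedback on the tone amplitudes keeps the two components of the cat balanced as it grows. It remains open whether a fixed number of modes can achieve a polynomial cost, and how far the exponents can be lowered.

\setcounter{equation}{0}
\renewcommand\theequation{A\arabic{equation}}
\section*{APPENDIX A: PROPERTIES OF THE COHERENCE MEASURE}

For a given record, the unnormalized stored state is ${\rm Tr}_{\rm out}[\Pi\rho_G]$. Here $\Pi$ is a bounded operator on the outgoing modes, and $\rho_G$ is the pure Gaussian state produced by the unitaries chosen along that record. Gaussian vectors lie in the domain of every $e^{\beta X_s}$, $\beta\in\mathbb C$. Hence $\beta\mapsto e^{\beta X_s}\rho\,e^{-\beta X_s}$ is entire in trace norm, and the identities used for Eq.~\eqref{step} follow from those for ordinary displacements by analytic continuation. The trace norm of this function depends only on ${\rm Re}\,\beta$. It equals $1$ at ${\rm Re}\,\beta=0$ and $\Phi_s$ at ${\rm Re}\,\beta=1$, so the three-lines theorem gives Eq.~\eqref{convex}.

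To prove Eq.~\eqref{catbound}, note that in the states $|\pm\alpha\rangle$ the observable $X_s$ is Gaussian, with mean $\pm\mu=\pm\sqrt2\,\alpha s_x$ and variance $\sigma_s^2=|s|^2/2$. Put $W_s^2=\mu^2+\sigma_s^2$. For $\lambda>0$,
\begin{equation}
\langle e^{-\lambda X_s^2}\rangle=\frac{e^{-\lambda\mu^2/(1+2\lambda\sigma_s^2)}}{\sqrt{1+2\lambda\sigma_s^2}}\le\frac1{\sqrt{1+2\lambda W_s^2}},
\end{equation}
where we used $e^{-y}\le(1+2y)^{-1/2}$. With $\lambda=1/(2h^2W_s^2)$, Markov's inequality bounds the probability of $|X_s|\le hW_s$ by $\sqrt e\,h$. The distribution of $X_s$ in the cat state is at most the sum of the two Gaussians divided by $1-e^{-2\alpha^2}$. For $\alpha\ge1$, the same event therefore has probability less than $4h$ in the cat state.

Let $|\psi_\pm\rangle$ be the normalized projections of the cat onto $\pm X_s>hW_s$, which have equal weights by parity. The state $|\psi'\rangle=(|\psi_+\rangle+|\psi_-\rangle)/\sqrt2$ lies within trace distance $2\sqrt h$ of the cat. Thus
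\begin{equation}
F-2\sqrt h\le\langle\psi'|\rho|\psi'\rangle\le\tfrac12+|\langle\psi_+|\rho|\psi_-\rangle| .
\end{equation}
The vectors $e^{\mp X_s}|\psi_\pm\rangle$ have norm at most $e^{-hW_s}$, so
\begin{equation}
|\langle\psi_+|\rho|\psi_-\rangle|\le e^{-2hW_s}\,\Phi_s(\rho).
\end{equation}
The quadratic form $W_s^2=(2\alpha^2+\frac12)s_x^2+\frac12s_p^2$ has determinant $\alpha^2+\frac14$. Two directions of area $A$ therefore obey $W_{s_1}W_{s_2}\ge\alpha A$, and hence $W_{s_1}+W_{s_2}\ge2\sqrt{\alpha A}$. The geometric mean of the bounds on $\Phi_{s_1}$ and $\Phi_{s_2}$ gives Eq.~\eqref{catbound}, which is trivial when its prefactor is negative.

\setcounter{equation}{0}
\renewcommand\theequation{B\arabic{equation}}
\section*{APPENDIX B: SHAPE OF THE TWO PEAKS}

Let $Y\le\delta\le1/10$ and $|\tau|\le1$, and write $\varrho=\big||u|-1\big|$. From Eq.~\eqref{V},
\begin{equation}
V''(u)=2\sum_i\Big[\frac1{1-y_i^2}+\frac1{(u-y_i)^2}\Big].
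\end{equation}
It follows that $V''\ge2n$ for $|u|>\delta$, and that
\begin{equation}\label{B2}
|V''-4n|=O\big(n(\delta+\varrho)\big)\quad\text{for }\varrho\le1/2 .
\end{equation}
This contains Eq.~\eqref{curv}. For $|u|\le\delta$, each zero contributes at least
\begin{equation}
-\frac{1+\delta}{1-\delta}+2\ln\frac{1-\delta}{2\delta}>1
\end{equation}
to $V(u)-V(\pm1)$. The amplitude $\varphi(u)=e^{-[V(u)-V(1)]/2}$ is therefore at most $e^{-n/2}$ in this central region. By convexity, it is at most $e^{-n\varrho^2/2}$ for $u>\delta$, and at most $e^{\tau/2}e^{-n\varrho^2/2}$ for $u<-\delta$.

These bounds give $\int\varphi^2du=O(n^{-1/2})$. For $|u-1|\le1/(2\sqrt n)$, Eq.~\eqref{B2} gives $V(u)-V(1)=O(1)$. The normalized density is thus at least $c_1\sqrt n$ on this interval.

For $|u-1|\le1/2$, integrating Eq.~\eqref{B2} twice and using $|e^{-y}-e^{-y'}|\le|y-y'|e^{-\min\{y,y'\}}$ yields
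\begin{equation}
\big|\varphi(u)-e^{-n\varrho^2}\big|=O\big(n(\delta+\varrho)\varrho^2e^{-n\varrho^2/2}\big).
\end{equation}
The $L^2$ norm of the right-hand side, relative to that of $e^{-n\varrho^2}$, is $O(\delta+n^{-1/2})$. The same estimate holds near $u=-1$, where the wave function carries the extra factor $(-1)^ne^{\tau/2}=(-1)^n[1+O(\tau)]$. The region $\varrho>1/2$ and the overlap of the two Gaussians are exponentially small in $n$. Adding these terms and normalizing gives Eq.~\eqref{close}.

\setcounter{equation}{0}
\renewcommand\theequation{C\arabic{equation}}
\section*{APPENDIX C: THERMAL DECOHERENCE}

We dilate the protocol at $\Gamma=0$, including its detectors and controller, to a unitary evolution with state $|\psi_0(t)\rangle$. Let $|\psi_1(t)\rangle$ be the unnormalized branch of the noisy evolution in which no thermal jump occurs. It evolves with the additional Hamiltonian $-i\hbar Q/2$, where $0\le Q\le\Gamma\sum_j(2b_j^\dagger b_j+1)$. Then
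\begin{align}
\tfrac{d}{dt}\langle\psi_0|\psi_1\rangle&=-\tfrac12\langle\psi_0|Q|\psi_1\rangle,\nonumber\\
\tfrac{d}{dt}\|\psi_1\|^2&=-\langle\psi_1|Q|\psi_1\rangle .
\end{align}
Put $J=\int_0^T\langle\psi_0|Q|\psi_0\rangle dt$ and $D=1-{\rm Re}\langle\psi_0|\psi_1\rangle$ at time $T$. The Cauchy-Schwarz inequality gives $D\le\frac12\sqrt{J(1-\|\psi_1\|^2)}$. Since $1-\|\psi_1\|^2\le2D$, we obtain $D\le J/2$. The noisy state is at least $|\psi_1\rangle\langle\psi_1|$ as an operator. Its fidelity with $|\psi_0\rangle$ is therefore at least $1-J$, and the trace distance is at most $\sqrt J$.

At $\Gamma=0$, measurements add phonons at the rate $\gamma/2$, blue pulses act on freshly cooled modes and add them at a mean rate $O(\gamma)$, and cooling adds none. The mean total occupation is thus $O(\gamma T)$ up to the final displacement, which we take to be instantaneous. The number of modes is also $O(\gamma T)$. Hence $J=O(\Gamma\gamma T^2)$, and Eq.~\eqref{coop} makes $\sqrt J$ a small fraction of $\epsilon$.

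\end{document}
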